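\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Euler vectors and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros that a function $f\in\mathfrak m_{X,x}^2$ on an arbitrary complex analytic germ $(X,x)$ has a local geometric monodromy without fixed points. By the curve selection lemma, $f$ satisfies Euler's identity with respect to an almost radial vector at each point near $x$ where it does not vanish. The monodromy can therefore be chosen close to a scalar rotation by a variable angle in $(0,\pi]$. The proof needs no polar curves, carrousel, resolution or induction on the dimension. If $f\in\mathfrak m_{X,x}^k$, it also shows that the first $k-1$ iterates have no fixed points.
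\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Milnor} J.~Milnor attached a fibration over the circle to each holomorphic function germ on a smooth space. In \cite{Le1977} L\^e D\~ung Tr\'ang extended the construction to germs $f\colon(X,x)\to(\C,0)$, where $X\subset\C^N$ is any complex analytic set. Let $B_\varepsilon$ be the closed ball of radius $\varepsilon$ about $x$, with boundary $\mathbb S_\varepsilon$, and let $D_\eta\subset\C$ be the disc of radius $\eta$ about $0$. For $0<\eta\ll\varepsilon\ll1$, the map
\begin{equation}\label{tube}
f\colon M=X\cap B_\varepsilon\cap f^{-1}(\partial D_\eta)\longrightarrow\partial D_\eta
\end{equation}
is a locally trivial fibration. We write $F=M\cap f^{-1}(\eta)$ for its fibre and put $\partial M=M\cap\mathbb S_\varepsilon$.

A Whitney stratification of $X$ induces one of $M$, by intersection with $\partial M$ and $M\setminus\partial M$. Suppose that $\xi$ is a stratified vector field on $M$ with $df(\xi)=if$, and that it has a continuous flow $\phi_t$ defined for all $t\in\R$. Then $f\circ\phi_t=e^{it}f$, and the stratified homeomorphism $h=\phi_{2\pi}|_F$ of $F$ is called a \emph{local geometric monodromy} of $f$ at $x$ (\textit{cf.} \cite[\S3]{GLN}).

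N.~A'Campo proved in \cite{ACampo1973} that the Lefschetz number of $h$ vanishes when $f$ lies in the square of the maximal ideal $\mathfrak m_{X,x}$ of $\mathcal O_{X,x}$. For smooth $X$, L\^e explained this in \cite{Le1975} by constructing an $h$ without fixed points. The corresponding result for singular $X$ was stated by M.~Tib\u ar \cite{Tibar} and proved in detail by R.~Gim\'enez Conejero, L\^e and J.\,J.~Nu\~no-Ballesteros \cite[Theorem 0.2]{GLN}. It is the case $k=2$ of the following theorem, of which we give a direct proof.

\begin{theorem}\label{main}
Let $(X,x)$ be any germ of complex analytic space and let $f\in\mathfrak m_{X,x}^k$, with $k\geq2$. For $0<\eta\ll\varepsilon\ll1$, the fibration \eqref{tube} has a local geometric monodromy $h\colon F\to F$ such that none of $h,h^2,\dots,h^{k-1}$ has a fixed point.
\end{theorem}

The proof in \cite{GLN} follows the plan of \cite{Le1975}. One chooses a generic linear form $\ell$, studies the polar curve and the Cerf diagram of $(\ell,f)$, and shows that $(\ell,f)$ is a Thom map. L\^e's carrousel is then lifted through this map inside a privileged polydisc, and one concludes by induction on $\dim X$. None of these steps occurs here.

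Our model is a homogeneous polynomial $f$ of degree $d\geq2$ on $\C^N$. By Euler's identity, the vector $v=z/d$ satisfies $df(v)=f$. Hence the flow of $iv$ gives the monodromy $z\mapsto e^{2\pi i/d}z$, which moves every $z\neq0$ (see \cite[\S9]{Milnor}). The general case is almost the same, once the degree is allowed to depend on the point. Taking $x=0$, we construct a monodromy vector field such that
\[
\xi(z)\ \text{ is close to }\ i\,s(z)\,z,\qquad\text{where }0<s(z)\leq1/k.
\]
For $k=2$, its flow turns each point by an angle in $(0,\pi]$ in time $2\pi$, up to an error which is small \emph{in proportion to that angle}. So no point comes back.

In Section \ref{sec:euler} we find the required vector at each point. This is the main step, and the only place where the order of $f$ is used. In Section \ref{sec:boundary} we adjust the vector on the sphere, and in Section \ref{sec:field} we glue the vectors by a partition of unity. The estimate is made in Section \ref{sec:proof}. Besides the curve selection lemma, we quote only the stratification theory by which the fibration \eqref{tube} itself is constructed: the Thom condition for the single function $f$, and the lifting and integration of vector fields through a stratified submersion.

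Several ideas come from earlier work. Comparing leading terms along an arc and then gluing vectors is Milnor's method \cite[\S4]{Milnor}. A comparison of orders, along the branches of the polar curve, is also how the hypothesis on $f$ enters in \cite{Le1975,GLN}. The picture of the monodromy as a rotation with variable speed is suggested by A'Campo's model on a resolution \cite{ACampo1975}. That model also describes the fixed points of the iterates for an isolated hypersurface singularity; see \cite{FP}. Finally, Verdier's rugose vector fields \cite{Verdier} were applied to Milnor fibrations on singular spaces in \cite{CSS}. What we add is Lemma \ref{euler} and the observation that it suffices for the theorem.

\section{Euler vectors}\label{sec:euler}

We may assume that $X$ is a reduced closed analytic subset of an open set $U\subset\C^N$ and that $x=0$. Since $f\in\mathfrak m_{X,0}^k$, after shrinking $U$ we can extend $f$ to a holomorphic function on $U$, still called $f$, such that
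\begin{equation}\label{order}
f(z)=O(\|z\|^k).
\end{equation}
The Hermitian product $\langle\cdot,\cdot\rangle$ of $\C^N$ is linear in the first variable. The phrase ``for $0<\eta\ll\varepsilon\ll1$'' means for every small enough $\varepsilon>0$, and every $\eta>0$ small enough in terms of $\varepsilon$.

Put $V=X\cap f^{-1}(0)$. We fix a complex analytic Whitney stratification of $X$ in which $V$ is a union of strata, and shrink $U$ so that there are finitely many strata. For $z\in X$, let $T_z\subset\C^N$ be the tangent space at $z$ to the stratum through $z$. It is a \emph{complex} linear subspace.

\begin{definition}
Let $\delta>0$ and $z\in X\setminus V$. A vector $v\in T_z$ is a \emph{$\delta$-Euler vector} at $z$, of \emph{weight} $s\in(0,1/k]$, if
\[
d_zf(v)=f(z)\qquad\text{and}\qquad\|v-sz\|<\delta s\|z\|.
\]
\end{definition}

Recall the curve selection lemma \cite{Loj1965}: if $Z$ is semianalytic near $0$ and $0\in\overline Z$, there is a real analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(t)\in Z$ for all small $t>0$.

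\begin{lemma}\label{euler}
Let $\delta>0$. There is a $\delta$-Euler vector at every point of $X\setminus V$ close enough to $0$.
\end{lemma}

\begin{proof}
Let $S\subset X\setminus V$ be a stratum, and let $Z$ be the set of points of $S$ which have no $\delta$-Euler vector. We must show that $0\notin\overline Z$.

The set $Z$ is semianalytic near $0$. Indeed, if $g_1,\dots,g_r$ generate the ideal sheaf of $\overline S$ near $0$, then $T_z=\bigcap_j\ker d_zg_j$ for $z\in S$. By the Tarski--Seidenberg theorem, the existence of $v$ and $s$ is a semialgebraic condition on $(z,f(z),d_zf,d_zg_1,\dots,d_zg_r)$, and this tuple is analytic in $z$.

Suppose that $0\in\overline Z$, and take an arc $\gamma$ given by the curve selection lemma. Neither $\gamma$ nor $f\circ\gamma$ vanishes identically, so
\[
\gamma(t)=at^\alpha+O(t^{\alpha+1}),\qquad f(\gamma(t))=bt^\beta+O(t^{\beta+1}),
\]
with $a\neq0$, $b\neq0$ and $\alpha\geq1$. By \eqref{order} we have $\beta\geq k\alpha$, so $s=\alpha/\beta$ lies in $(0,1/k]$. For small $t>0$ put
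\[
v(t)=\frac{(f\circ\gamma)(t)}{(f\circ\gamma)'(t)}\,\gamma'(t)=sat^\alpha+O(t^{\alpha+1}).
\]
This is a complex multiple of $\gamma'(t)$, so it belongs to $T_{\gamma(t)}$. As $df$ is complex linear, $df(v(t))=f(\gamma(t))$. Finally $\|v(t)-s\gamma(t)\|=O(t^{\alpha+1})$, whereas $\|\gamma(t)\|\sim\|a\|t^\alpha$. Thus $v(t)$ is a $\delta$-Euler vector at $\gamma(t)\in Z$ for small $t>0$, a contradiction.
\end{proof}

\section{The boundary of the Milnor tube}\label{sec:boundary}

For $z\in X\setminus V$ put $K_z=T_z\cap\ker d_zf$. By Lemma \ref{euler}, after shrinking $U$, this is a complex hyperplane of $T_z$. We need the Thom condition for $f$. Hironaka \cite{Hironaka} showed that it holds for a suitable stratification, and in fact it holds for the one we have fixed:

\begin{theorem}[{\textit{cf.} \cite[Theorem 4.2.1]{BMM}}]\label{thom}
If a sequence of points $z_n$ in a stratum of $X\setminus V$ converges to $p\in V$, and $K_{z_n}$ converges to $K$, then $T_p\subset K$.
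\end{theorem}

The vector $iv$ is tangent to the sphere at $z$ exactly when $\langle v,z\rangle$ is real. We arrange this by adding to $v$ a small vector of $K_z$.

\begin{lemma}\label{boundary}
Let $\delta>0$. For $0<\eta\ll\varepsilon\ll1$ and every $z\in\partial M$:
\begin{enumerate}[label=(\roman*)]
\item the orthogonal projection $w$ of $z$ onto $K_z$ satisfies $\|w\|>\|z\|/2$;
\item there is a $\delta$-Euler vector $v$ at $z$ such that $\langle v,z\rangle\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whitney's condition (b) at $0$ gives $\dist(p,T_p)=o(\|p\|)$ as $p\to0$ in $X$. So, for $\varepsilon$ small, $\dist(p,T_p)<\varepsilon/2$ for all $p\in X\cap\mathbb S_\varepsilon$. Fix such an $\varepsilon$. If (i) fails for arbitrarily small $\eta$, there are points $z_n\in(X\setminus V)\cap\mathbb S_\varepsilon$ with $f(z_n)\to0$ and $\dist(z_n,K_{z_n})\geq\varepsilon/2$. Passing to a subsequence, we may assume that they lie in one stratum, that $z_n\to p\in V\cap\mathbb S_\varepsilon$ and that $K_{z_n}\to K$. Theorem \ref{thom} gives $\dist(p,T_p)\geq\dist(p,K)\geq\varepsilon/2$, a contradiction.

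For (ii), Lemma \ref{euler} provides a $(\delta/3)$-Euler vector $u$ at $z$, of some weight $s$, if $\varepsilon$ is small. Put
\[
v=u-\frac{\langle u-sz,z\rangle}{\|w\|^2}\,w .
\]
Since $w\in K_z$, we have $v\in T_z$ and $d_zf(v)=f(z)$. Since $\langle w,z\rangle=\|w\|^2$, we have $\langle v,z\rangle=s\|z\|^2\in\R$. By (i),
\[
\|v-sz\|\leq\Big(1+\frac{\|z\|}{\|w\|}\Big)\|u-sz\|\leq3\|u-sz\|<\delta s\|z\|.\qedhere
\]
\end{proof}

\section{Gluing vector fields}\label{sec:field}

Let $W\subset U$ be open. A \emph{stratified vector field} on $X\cap W$ is a map $\xi\colon X\cap W\to\C^N$ which is smooth on each stratum and satisfies $\xi(z)\in T_z$. It is \emph{rugose} if, for each stratum $S$ and each $p\in S\cap W$, there is a constant $C$ such that $\|\xi(z)-\xi(y)\|\leq C\|z-y\|$ for all $y\in S$ and $z\in X$ near $p$. Rugose fields are continuous. They remain rugose under sums and under multiplication by smooth functions on $W$.

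Complex analytic Whitney stratifications satisfy Verdier's condition (w) \cite[Chapter V]{Teissier}. (One may instead choose a stratification with this property from the start \cite[(2.2)]{Verdier}.) Hence the two steps of Verdier's proof of the first isotopy lemma apply:

\begin{theorem}[{\textit{cf.} \cite[(4.6) and (4.8)]{Verdier}}]\label{verdier}
Let $W\subset U$ be open.
\begin{enumerate}[label=(\roman*)]
\item Let $G\colon W\to\R^d$ be real analytic and a submersion on each stratum of $X\cap W$. For each $c\in\R^d$ there is a rugose stratified vector field $\xi$ on $X\cap W$ with $dG(\xi)=c$.
\item The flows on the strata of a rugose stratified vector field on $X\cap W$ form a continuous local flow, defined on a neighbourhood of $\{0\}\times(X\cap W)$ in $\R\times(X\cap W)$.
\end{enumerate}
\end{theorem}

The conditions which define an Euler vector are convex in the pair $(v,s)$. We can therefore glue the vectors and their weights together.

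\begin{proposition}\label{field}
Let $\delta>0$. For $0<\eta\ll\varepsilon\ll1$, there are a stratified vector field $\xi$ on $M$, with a continuous flow defined for all time, and a continuous function $s\colon M\to(0,1/k]$ such that, for all $z\in M$,
\begin{equation}\label{almost}
d_zf(\xi(z))=if(z)\qquad\text{and}\qquad\|\xi(z)-is(z)z\|<\delta s(z)\|z\|.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho(z)=\|z\|^2$ and let $p\in M$. By Lemmas \ref{euler} and \ref{boundary} there is a $\delta$-Euler vector $v$ at $p$, of weight $s_p$, with $d_p\rho(iv)=0$ if $p\in\partial M$. Choose a branch of $\log f$ near $p$ and consider the real analytic map
\[
\log f\quad\text{if }p\notin\partial M,\qquad\qquad(\log f,\rho)\quad\text{if }p\in\partial M.
\]
Its differential at $p$ is surjective on $T_p$. Indeed, $d_p\log f$ sends $v$ and $iv$ to $1$ and $i$, and in the second case the vector $w\in K_p$ of Lemma \ref{boundary} has $d_p\rho(w)=2\|w\|^2\neq0$. Adding real linear forms as further components, we obtain a map $G$ such that $d_pG\colon T_p\to\R^d$ is an isomorphism. By Whitney's condition (a), $G$ is a submersion on each stratum in an open ball $W_p$ about $p$.

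Theorem \ref{verdier}(i) gives a rugose field $\xi_p$ on $X\cap W_p$ such that $dG(\xi_p)$ is the constant $d_pG(iv)$. Then $df(\xi_p)=if$ on $X\cap W_p$, and $d\rho(\xi_p)=0$ there if $p\in\partial M$. Moreover $\xi_p(p)=iv$. As $\xi_p$ is continuous, we can shrink $W_p$ so that $\xi_p$ and the constant $s_p$ satisfy \eqref{almost} on $X\cap W_p$. If $p\notin\partial M$, we also require that $\overline{W_p}\cap\mathbb S_\varepsilon=\emptyset$.

Cover the compact set $M$ by finitely many $W_{p_j}$. Take smooth functions $\lambda_j\geq0$, with compact support in $W_{p_j}$, whose sum is $1$ on an open neighbourhood $W$ of $M$. On $X\cap W$ put
\[
\xi=\sum_j\lambda_j\xi_{p_j},\qquad s=\sum_j\lambda_js_{p_j}.
\]
Then $\xi$ is rugose, $0<s\leq1/k$, and \eqref{almost} holds by linearity and the triangle inequality. Also $d\rho(\xi)=0$ near $\mathbb S_\varepsilon$.

By Theorem \ref{verdier}(ii), $\xi$ has a continuous local flow which preserves the strata of $X\cap W$. Along a trajectory $|f|$ is constant, and a trajectory which meets $\mathbb S_\varepsilon$ is contained in it. Hence the flow preserves $M$, $\partial M$ and the strata of $M$. Since $M$ is compact, the flow on $M$ is defined for all time.
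\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta_0=2\pi(k-1)/k$ and choose $\delta>0$ so small that $e^{\delta\theta_0}-1<2\sin(\theta_0/2)$. For $k=2$ one can take $\delta=1/4$. The function $2\sin(\theta/2)-(e^{\delta\theta}-1)$ is concave on $[0,\theta_0]$, zero at $0$ and positive at $\theta_0$. Therefore
\begin{equation}\label{chord}
e^{\delta\theta}-1<2\sin(\theta/2)=|e^{-i\theta}-1|\qquad\text{for }0<\theta\leq\theta_0 .
\end{equation}

Take $\xi$ and $s$ as in Proposition \ref{field}, and let $h\colon F\to F$ be the local geometric monodromy defined by $\xi$. Let $z(t)$ be the trajectory of a point $z_0\in F$, and note that $z_0\neq0$. We view it in a rotating frame, setting
\[
\theta(t)=\int_0^ts(z(\tau))\,d\tau,\qquad y(t)=e^{-i\theta(t)}z(t).
\]
Then $y'=e^{-i\theta}\big(\xi(z)-is(z)z\big)$, so \eqref{almost} gives $\|y'\|\leq\delta\theta'\|y\|$. By Gronwall's inequality, $\|y(t)\|\leq e^{\delta\theta(t)}\|z_0\|$ for $t\geq0$. Hence
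\begin{equation}\label{gronwall}
\|y(t)-z_0\|\leq\int_0^t\delta\theta'(\tau)e^{\delta\theta(\tau)}\|z_0\|\,d\tau=\big(e^{\delta\theta(t)}-1\big)\|z_0\|.
\end{equation}

Suppose that $h^m(z_0)=z_0$ with $1\leq m\leq k-1$, and put $\theta=\theta(2\pi m)$. Since $0<s\leq1/k$, we have $0<\theta\leq\theta_0$. But $y(2\pi m)=e^{-i\theta}z_0$, so \eqref{gronwall} gives $|e^{-i\theta}-1|\leq e^{\delta\theta}-1$. This contradicts \eqref{chord}.
\end{proof}

\begin{remark}
If $X\setminus V$ is smooth, we can take its connected components as strata. Theorem \ref{verdier} is then needed only on a manifold, where it is elementary, and $h$ is a diffeomorphism. This covers the theorem of \cite{Le1975}.
\end{remark}

\begin{example}
For $f(z)=z^k$ on $(\C,0)$, the monodromy permutes the $k$ points of $F$ cyclically. So $h^k$ is the identity, and the range of iterates in Theorem \ref{main} cannot be enlarged.
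\end{example}

\section{Application}

We recover A'Campo's theorem together with its extension to iterates, which for smooth $X$ is due to Deligne (see the introduction of \cite{HL}).

\begin{corollary}[\textit{cf.} \cite{ACampo1973}]
If $f\in\mathfrak m_{X,x}^k$ and $0<m<k$, then the $m$-th power of the local monodromy of $f$ at $x$ has Lefschetz number $0$.
\end{corollary}

\begin{proof}
The fibre $F$ is compact and semianalytic, so it is homeomorphic to a finite polyhedron \cite{Loj1964}. Apply the Lefschetz fixed point theorem to $h^m$, with $h$ as in Theorem \ref{main}.
\end{proof}

\end{document}
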